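\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\Dir{\mathcal{E}}
\newcommand\HD{\mathcal{HD}}
\newcommand\Ex{\mathsf{E}}
\newcommand\msf{\mathsf m}
\newcommand\R{\mathbb R}
\newcommand\uno{\mathbf{1}}
\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{lem}[equation]{Lemma.}
\theoremstyle{mydef}
\newtheorem{dfn}[equation]{Definition.}
\newtheorem{rmk}[equation]{Remark.}

\begin{document}
\title[Isotropic jump processes and random walks on trees]
{A short proof of the duality between isotropic jump processes
and random walks on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C05, 31C05, 60G50, 60J50}
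\keywords{Ultrametric space, tree, random walk, jump process, Dirichlet form,
Na\"\i m kernel}

\begin{abstract}
By a theorem of {\sc Woess}, the isotropic jump processes on a compact
ultrametric space without isolated points correspond bijectively, up to a
linear time change, to the Dirichlet regular random walks on its tree of
balls. We give a short, self-contained proof. A single identity, obtained by
counting the crossings of one edge, gives the conductances of the walk in
closed form and computes the boundary Dirichlet form on its entire domain.
The Doob--Na\"\i m formula is not needed. It is recovered by the same method
for every transient nearest neighbour walk on a locally finite tree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

{\sc Kigami}~\cite{Ki} associates with a transient random walk on a tree a
jump process on the space of ends. Its Dirichlet form assigns to a boundary
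function the energy of its harmonic extension.
{\sc Bendikov, Grigor'yan, Pittet and Woess}~\cite{BGPW} study jump processes
on ultrametric spaces that are built by averaging over balls of random radius.
{\sc Woess}~\cite{W1} proved that for Dirichlet regular walks the two
constructions give the same processes, up to a uniquely determined linear time
change. His proof also appears in \cite[\S\S 6--7]{BGPW}.

The aim of this note is a simpler proof of that theorem. The argument of
\cite{W1} starts from the Doob--Na\"\i m formula, whose proof involves changes
of the root, auxiliary walks on branches, a case-by-case computation for
indicator functions and an approximation step. Two jump kernels are then
matched. For the converse, candidates for the hitting probabilities and the
Green kernel are constructed recursively, checked for consistency, and
identified via the Riesz decomposition.

All of this is replaced here by one identity. Let $g$ be the Green function
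with pole at the root, $\mu$ the limit distribution, $h$ the Poisson transform
of a boundary function $u$, and $a_x$ the conductance between a vertex $x$ and
its predecessor $x^-$. Counting the crossings of that edge gives
$$
\int_{\partial T_x} u\,d\mu = a_x\bigl(g(x^-)h(x)-g(x)h(x^-)\bigr).
$$
For $u=1$ this is Ohm's law, which we solve for $a_x$ to recover the walk from
the boundary data. For general $u$, it implies that the slope of $h$ with
respect to $g$ is a martingale on the boundary. Pythagoras' theorem on the
level sets of $g$ then evaluates the energy of $h$. This works for every
integrable $u$ at once, so that the domains of the forms need no separate
treatment.

In \S\ref{sec:trees} we fix notation and record Pythagoras' theorem in the form
that we need. In \S\ref{sec:processes}.{\bf A} and
\S\ref{sec:processes}.{\bf B} we describe the two classes of processes and
prove the above identity. The two directions of the duality are
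proved in \S\ref{sec:duality}.{\bf A} and \S\ref{sec:duality}.{\bf B}.
The Appendix, on which the duality does not depend, derives the
Doob--Na\"\i m formula for arbitrary transient walks. Apart from the
definitions of the processes, we use only the Markov property, martingale
convergence, and the correspondence between semigroups and forms.

We close with the earlier work. The theorems below are known; what is offered
is the proof. The expansion of the boundary form as a series over the vertices
is due, in other notation, to {\sc Kigami}~\cite{Ki}, who works with effective
resistances and also considers the inverse problem. The corresponding spectral
decomposition of isotropic processes is in \cite{BGPW}. The integral formula of
the Appendix goes back to {\sc Na\"\i m}~\cite{Na} and {\sc Doob}~\cite{Do}.
For the history of the subject, see the survey \cite{W2}.

That current equals the expected net number of edge crossings is classical; see
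{\sc Lyons and Peres}~\cite[Chapter 2]{LP}. Our weighted version is a form of
the inversion formula for the Poisson transform on trees, for which see
{\sc Cartier}~\cite{Ca} and {\sc Picardello and Woess}~\cite{PW}.
{\sc Dellacherie, Mart\'\i nez and San Mart\'\i n}~\cite{DMS} use martingale
transforms on the boundary to study trees whose conductances depend only on the
level. Recently, {\sc Sun}~\cite{Su} has treated an extension problem on
non-compact ultrametric spaces with conductances of the same shape as in
\eqref{eq:solution}. Under a scaling hypothesis, he obtains an energy identity
for compactly supported, locally constant functions of mean zero.

\section{Trees and their boundaries}\label{sec:trees}

{\bf A. Ultrametric elements}

Let $T$ be an infinite, locally finite tree with root $o$. We write $x\sim y$
for neighbours, $|x|$ for the distance from $o$, and $x^-$ for the predecessor
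of $x \ne o$. The relation $x\le y$ means that $x$ lies on the geodesic from
$o$ to $y$, and $T_x=\{y: y\ge x\}$ is the branch at $x$. The boundary
$\partial T$ consists of the rays $\xi=[o=\xi_0,\xi_1,\dots]$. Those passing
through $x$ form the set $\partial T_x$, and these sets generate the topology.
The last common vertex of two distinct rays is $\xi\wedge\eta$.

\smallskip
\emph{Except in Theorem \ref{thm:DN} and its proof, every vertex is assumed to
have at least two successors.}

\begin{dfn}
An \emph{ultrametric element} is a function $\phi:T\to(0,\infty)$ that
decreases strictly to $0$ along every ray from $o$. It defines the ultrametric
$d_\phi(\xi,\eta)=\phi(\xi\wedge\eta)$, $\xi\neq\eta$.
\end{dfn}

Every compact ultrametric space without isolated points has this form: take
the closed balls as vertices and their diameters as $\phi$.

For $r>0$, the set $\{\phi>r\}$ is empty or a subtree containing $o$. It
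contains no ray, so it is finite by K\"onig's lemma. Thus $\phi$ vanishes at
infinity. The closed balls of radius $r$ are the sets $\partial T_x$ with
$\phi(x)\le r<\phi(x^-)$, where $\phi(o^-)=\infty$.

\bigskip
{\bf B. Martingales on the boundary}

Let $\mu$ be a fully supported probability measure on $\partial T$, and put
$\mu_x=\mu(\partial T_x)$. Call $f:T\to\R$ a \emph{martingale} if
$\sum_{x:\,x^-=y}\mu_x\bigl(f(x)-f(y)\bigr)=0$ for all $y$, and set
$$
V_f(y)=\sum_{x:\,x^-=y}\mu_x\bigl(f(x)-f(y)\bigr)^2 .
$$

\begin{lem}\label{lem:pyth}
For a martingale $f$ and a finite subtree $S$ containing $o$,
$$
\sum_{x\notin S,\ x^-\in S}\mu_x\, f(x)^2=f(o)^2+\sum_{y\in S}V_f(y).
$$
\end{lem}

\begin{proof}
Expanding the square gives
$V_f(y)=\sum_{x:\,x^-=y}\mu_xf(x)^2-\mu_yf(y)^2$. The sum over $y\in S$
telescopes.
\end{proof}

For $u\in L^1(\mu)$, the means
$\bar u(x)=\mu_x^{-1}\int_{\partial T_x}u\,d\mu$ form a martingale, and we
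write $V_u$ for $V_{\bar u}$. By martingale convergence,
$\bar u(\xi_n)\to u(\xi)$ almost everywhere. The inequalities of Jensen and
Fatou then give $\int\bar u(\xi_n)^2\,d\mu(\xi)\to\int u^2\,d\mu$ in
$[0,\infty]$. Lemma \ref{lem:pyth} with $S=\{y:|y|<n\}$ therefore yields
\begin{equation}\label{eq:parseval}
\int_{\partial T} u^2\,d\mu=\bar u(o)^2+\sum_{y\in T}V_u(y)\in[0,\infty].
\end{equation}

\section{The two classes of processes}\label{sec:processes}

{\bf A. Isotropic jump processes}

Fix $\phi$ and $\mu$ as above. Let $A_ru(\xi)$ be the $\mu$-mean of $u$ over
the closed ball with centre $\xi$ and radius $r$. The \emph{standard
$(\phi,\mu)$-process} is the Markov process with semigroup
$$
Q^t=\int_0^\infty A_r\,d\bigl(e^{-t/r}\bigr),\qquad t>0 .
$$
This is a strongly continuous symmetric Markov semigroup on $L^2(\mu)$
\cite[\S 2]{BGPW}. Replacing $\phi$ by $C\phi$ replaces $t$ by $t/C$. Other
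laws for the radius give no further processes; see Remark \ref{rmk:sigma}.

The Dirichlet form of such a semigroup is
$\lim_{t\downarrow0}t^{-1}(u-Q^tu,u)$. Its domain consists of the
$u\in L^2(\mu)$ for which the limit is finite, and the form determines the
semigroup \cite[\S 1.3]{FOT}. We write all forms as quadratic forms; the
bilinear versions follow by polarisation.

\begin{lem}\label{lem:iso}
The Dirichlet form of the standard $(\phi,\mu)$-process is
$$
\Dir_{\phi,\mu}(u)=\sum_{y\in T}\frac{V_u(y)}{\phi(y)}\,,
$$
and its domain is the set of all $u\in L^1(\mu)$ for which this sum is finite.
Given $\mu$, the form determines $\phi$.
\end{lem}

\begin{proof}
Let $u\in L^2(\mu)$. By Lemma \ref{lem:pyth} and the description of the balls,
$\|A_ru\|^2=\bar u(o)^2+\sum_{y:\,\phi(y)>r}V_u(y)$. Since $A_r$ is an
orthogonal projection, \eqref{eq:parseval} gives
$(u-A_ru,u)=\sum_{y:\,\phi(y)\le r}V_u(y)$. Integrating over $r$, we get
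\begin{equation}\label{eq:Qt}
(u-Q^tu,u)=\sum_{y\in T}\bigl(1-e^{-t/\phi(y)}\bigr)V_u(y).
\end{equation}
Divide by $t$ and let $t\downarrow0$, using monotone convergence. If the
resulting sum is finite for some $u\in L^1(\mu)$, then $u\in L^2(\mu)$ by
\eqref{eq:parseval}, because $\phi\le\phi(o)$.

Finally, let $z^-=y$ and
$u=\uno_{\partial T_z}-(\mu_z/\mu_y)\uno_{\partial T_y}$. Then $V_u$ vanishes
off $y$, and $V_u(y)>0$ because $y$ has a second successor. Hence
$\phi(y)=V_u(y)/\Dir_{\phi,\mu}(u)$.
\end{proof}

\bigskip
{\bf B. Random walks and their boundary forms}

Let $(Z_n)$ be a Markov chain on $T$ whose transition matrix $P$ satisfies
$p(x,y)>0$ exactly when $x\sim y$. Define $\msf(o)=1$ and
$\msf(x)=\msf(x^-)p(x^-,x)/p(x,x^-)$. The \emph{conductances}
$a(x,y)=\msf(x)p(x,y)$ are then symmetric, and we write $a_x=a(x^-,x)$.
Conversely, positive conductances with $\sum_{x\sim o}a_x=1$ come from a unique
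walk, given by $\msf(x)=\sum_{y\sim x}a(x,y)$ and $p(x,y)=a(x,y)/\msf(x)$.

Assume that the walk is transient. Let $G(x,y)=\sum_{n\ge0}p^{(n)}(x,y)$, let
$F(x,y)$ be the probability of ever visiting $y$ from $x$, and put
$$
g(x)=G(x,o)=F(x,o)\,G(o,o).
$$
By symmetry of the conductances, $G(o,x)=\msf(x)g(x)$. The walk is called
\emph{Dirichlet regular} if $g$ vanishes at infinity.

For each $k$, a transient walk eventually stays in one branch $T_x$ with
$|x|=k$. These branches determine a random end $Z_\infty$. Let $\nu_x$ be its
distribution when $Z_0=x$. Since $\nu_o\ge p^{(n)}(o,x)\,\nu_x$, every
$u\in L^1(\nu_o)$ has a finite \emph{Poisson transform}
$h_u(x)=\Ex_x\bigl[u(Z_\infty)\bigr]$. The \emph{boundary form} is
$$
\Dir_{\HD}(u)=\sum_{x\ne o}a_x\bigl(h_u(x)-h_u(x^-)\bigr)^2 ,
$$
with domain $\{u\in L^1(\nu_o):\Dir_{\HD}(u)<\infty\}$. As in \cite{W1}, the
process with this Dirichlet form on $L^2(\nu_o)$ is called the
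\emph{K-process} of the walk.

\begin{lem}\label{lem:cross}
For $u\in L^1(\nu_o)$ and $x\ne o$,
\begin{equation}\label{eq:cross}
\int_{\partial T_x}u\,d\nu_o=a_x\bigl(g(x^-)h_u(x)-g(x)h_u(x^-)\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:ohm}
\nu_o(\partial T_x)=a_x\bigl(g(x^-)-g(x)\bigr).
\end{equation}
\end{lem}

\begin{proof}
The walk from $o$ starts outside $T_x$, and it enters and leaves $T_x$ only
through the edge $[x^-,x]$. Hence, almost surely,
$$
\uno_{[Z_\infty\in\partial T_x]}=\sum_{n\ge0}
\Bigl(\uno_{[Z_n=x^-,\,Z_{n+1}=x]}-\uno_{[Z_n=x,\,Z_{n+1}=x^-]}\Bigr).
$$
Multiply by $u(Z_\infty)$ and take expectations. For $y\sim z$, the Markov
property gives
\begin{align*}
\sum_{n\ge0}\Ex_o\bigl[u(Z_\infty)\,\uno_{[Z_n=y,\,Z_{n+1}=z]}\bigr]
&=G(o,y)\,p(y,z)\,h_u(z)\\
&=a(y,z)\,g(y)\,h_u(z).
\end{align*}
The same formula for $|u|$ justifies interchanging sum and expectation. This
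proves \eqref{eq:cross}, and $u=1$ gives \eqref{eq:ohm}.
\end{proof}

In \cite{W1}, the boundary form is also written in terms of the
\emph{Na\"\i m kernel} $\Theta(\xi\wedge\eta)$, where
$$
\Theta(x)=\frac1{G(o,o)F(o,x)F(x,o)}=\frac1{F(o,x)\,g(x)}\,.
$$

\begin{thm}\label{thm:DN}
For a transient nearest neighbour walk on any locally finite tree and every
$u\in L^1(\nu_o)$, we have in $[0,\infty]$
$$
\Dir_{\HD}(u)=\frac12\iint_{\xi\ne\eta}\bigl(u(\xi)-u(\eta)\bigr)^2\,
\Theta(\xi\wedge\eta)\,d\nu_o(\xi)\,d\nu_o(\eta).
$$
\end{thm}

We prove this in the Appendix and make no use of it before then.

\section{The duality}\label{sec:duality}

The theorem of \cite{W1} answers two questions.

\medskip
(I) Is the K-process of a Dirichlet regular walk isotropic?

\medskip
(II) Which isotropic processes arise in this way, and from which walks?

\bigskip
{\bf A. From the walk to the jump process}

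Take a Dirichlet regular walk, and put $\mu=\nu_o$ and
$\delta_x=g(x^-)-g(x)$. By \eqref{eq:ohm}, $\mu_x=a_x\delta_x$. If some $\mu_x$
were zero, $g$ would be a positive constant on the infinite set $T_x$, contrary
to regularity. So $\mu$ has full support, all $\delta_x$ are positive, and $g$
is an ultrametric element.\footnote{In particular
$F(x,x^-)=g(x)/g(x^-)<1$. Our hypothesis is thus equivalent to the pair of
standing assumptions made at the beginning of \cite[\S 4]{W1}.}

Fix $u\in L^1(\mu)$, write $h=h_u$, and define
$$
s(x)=\frac{\bar u(x)-h(x)}{g(x)}\,,\qquad\text{so that}\quad s(o)=0 .
$$
After division by $a_x$, identity \eqref{eq:cross} reads
$\delta_x\bar u(x)=g(x^-)h(x)-g(x)h(x^-)$. Subtracting $\delta_xh(x)$ and
dividing by $g(x)$, we find
\begin{equation}\label{eq:slope}
h(x)-h(x^-)=\delta_x\,s(x).
\end{equation}
Consequently $\bar u(x)=h(x)+g(x)s(x)=h(x^-)+g(x^-)s(x)$. Comparison with
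$\bar u(x^-)=h(x^-)+g(x^-)s(x^-)$ gives
\begin{equation}\label{eq:transform}
\bar u(x)-\bar u(x^-)=g(x^-)\bigl(s(x)-s(x^-)\bigr).
\end{equation}
Thus $s$ is a martingale, and $V_s(y)=V_u(y)/g(y)^2$. For $0<r<g(o)$, apply
Lemma \ref{lem:pyth} to $s$ and the finite subtree $\{g>r\}$:
\begin{equation}\label{eq:level}
\sum_{x:\ g(x)\le r<g(x^-)}\mu_x\,s(x)^2
=\sum_{y:\ g(y)>r}\frac{V_u(y)}{g(y)^2}\,.
\end{equation}
Now integrate over $r\in\bigl(0,g(o)\bigr)$. All terms are non-negative. The
right hand side becomes $\sum_yV_u(y)/g(y)$. The left hand side becomes
$\sum_{x\ne o}\delta_x\mu_xs(x)^2$, which is $\Dir_{\HD}(u)$ by
$\mu_x=a_x\delta_x$ and \eqref{eq:slope}. Therefore
\begin{equation}\label{eq:energy}
\Dir_{\HD}(u)=\sum_{y\in T}\frac{V_u(y)}{g(y)}\in[0,\infty]
\qquad\text{for every }u\in L^1(\mu).
\end{equation}
Together with Lemma \ref{lem:iso}, this answers question (I).

\begin{thm}\label{thm:I}
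For a Dirichlet regular walk, $\nu_o$ is fully supported and $g=G(\cdot,o)$ is
an ultrametric element. The forms $\Dir_{\HD}$ and $\Dir_{g,\nu_o}$ have the
same domain and are equal. Hence the K-process is the standard
$(g,\nu_o)$-process.
\end{thm}

\bigskip
{\bf B. From the jump process to the walk}

\begin{thm}\label{thm:II}
Let $\phi$ be an ultrametric element and $\mu$ a fully supported probability
measure on $\partial T$. There is exactly one pair consisting of a constant
$C>0$ and a Dirichlet regular walk such that $\nu_o=\mu$ and the K-process is
the standard $(C\phi,\mu)$-process. It is given by
\begin{equation}\label{eq:solution}
C=\sum_{x\sim o}\frac{\mu_x}{\phi(o)-\phi(x)}\,,\qquad
a_x=\frac{\mu_x}{C\bigl(\phi(x^-)-\phi(x)\bigr)}\,.
\end{equation}
\end{thm}

\begin{proof}
\emph{Uniqueness.} For any such pair, Theorem \ref{thm:I} gives
$\Dir_{g,\mu}=\Dir_{C\phi,\mu}$, so that $g=C\phi$ by Lemma \ref{lem:iso}. Then
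\eqref{eq:ohm} is the formula for $a_x$, and $\sum_{x\sim o}a_x=1$ is the
formula for $C$.

\smallskip
\emph{Existence.} Take the walk with conductances \eqref{eq:solution}, and put
$f=C\phi$. Since $a_x\bigl(f(x^-)-f(x)\bigr)=\mu_x$, we have
$$
\msf(y)\bigl(f(y)-Pf(y)\bigr)=\sum_{x:\,x^-=y}\mu_x-\mu_y\uno_{[y\ne o]}
=\uno_{[y=o]}\,.
$$
As $\msf(o)=1$, this says that $f=\uno_{\{o\}}+Pf$. By iteration,
$$
f(x)=\sum_{k<n}p^{(k)}(x,o)+\Ex_x\bigl[f(Z_n)\bigr].
$$
Hence $G(o,o)\le f(o)<\infty$, and the walk is transient. The function $f$ is
bounded and vanishes at infinity, so $\Ex_x[f(Z_n)]\to0$. Thus $g=f=C\phi$, and
the walk is Dirichlet regular. By \eqref{eq:ohm}, $\nu_o(\partial T_x)=\mu_x$
for all $x$, whence $\nu_o=\mu$. Theorem \ref{thm:I} now identifies the
K-process.
\end{proof}

\bigskip
{\bf C. Two remarks}

\begin{rmk}\label{rmk:sigma}
The general $(\phi,\mu,\sigma)$-process of \cite{W1} has the semigroup
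$\int A_r\,d\bigl(F_\sigma(r)^t\bigr)$, where
$F_\sigma(r)=\sigma\bigl([0,r)\bigr)$ for a probability measure $\sigma$ on
$(0,\infty)$. It is required that $F_\sigma\circ\phi$ be less than $1$ and
strictly decreasing along rays from $o$. Then
$\phi_*=-1/\log(F_\sigma\circ\phi)$ is an ultrametric element, and the
computation of \eqref{eq:Qt} gives the same formula with
$F_\sigma(\phi(y))^t=e^{-t/\phi_*(y)}$ in place of $e^{-t/\phi(y)}$. The
process is therefore the standard $(\phi_*,\mu)$-process, and Theorem
\ref{thm:II} covers all isotropic processes.
\end{rmk}

\begin{rmk}
In Theorem \ref{thm:II}, uniqueness holds even among all transient walks.
Indeed, Step 1 below proves \eqref{eq:energy} without regularity. Inserting the
test functions from the proof of Lemma \ref{lem:iso} again forces $g=C\phi$.
\end{rmk}

\section{Appendix: the Doob--Na\"\i m formula for all transient walks}
\label{sec:appendix}

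\begin{proof}[\bf Proof of Theorem \ref{thm:DN}]
Neither regularity nor the assumption on successors was used in Lemma
\ref{lem:cross}. Write $\mu=\nu_o$ and $h=h_u$. If $\mu_x=0$, then
\eqref{eq:ohm} gives $g(x)=g(x^-)$, and \eqref{eq:cross} gives $h(x)=h(x^-)$.
Such edges carry no energy. We therefore restrict all vertices and ends to the
subtree $\{x:\mu_x>0\}$, whose boundary carries $\mu$. On that subtree
$\delta_x>0$, and \S\ref{sec:trees}.{\bf B}, \eqref{eq:slope} and
\eqref{eq:transform} hold unchanged.

\smallskip
\emph{Step 1. Formula \eqref{eq:energy} remains valid.}
The set $\{g>r\}$ may now be infinite, so for $0<r<g(o)$ and $n\ge1$ we apply
Lemma \ref{lem:pyth} to $\{y: g(y)>r,\ |y|<n\}$. This gives \eqref{eq:level}
with the sums restricted to $|x|\le n$ and $|y|<n$, and with the additional
term
$$
R_n=\sum_{|x|=n,\ g(x)>r}\mu_x\,s(x)^2
\le\frac1{r^2}\int\bigl(\bar u(\xi_n)-h(\xi_n)\bigr)^2\,d\mu(\xi)
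$$
on the left. Dropping $R_n\ge0$, letting $n\to\infty$ and integrating over $r$,
we obtain $\Dir_{\HD}(u)\le\sum_yV_u(y)/g(y)$. It remains to show that
$R_n\to0$ when $\Dir_{\HD}(u)<\infty$.

We have $h(Z_n)=\Ex_o[u(Z_\infty)\mid Z_0,\dots,Z_n]\to u(Z_\infty)$ almost
surely, and the walk visits every vertex of the ray $Z_\infty$. Hence
$h(\xi_n)\to u(\xi)$ for $\mu$-almost every $\xi$. Since
$\sum_{k\ge1}\delta_{\xi_k}\le g(o)$, the Cauchy--Schwarz inequality and
\eqref{eq:slope} give
$$
\sup_n\bigl(h(\xi_n)-h(o)\bigr)^2\le
g(o)\sum_{k\ge1}\delta_{\xi_k}\,s(\xi_k)^2 .
$$
The right hand side has integral $g(o)\,\Dir_{\HD}(u)<\infty$. So
$u\in L^2(\mu)$, and $h(\xi_n)\to u(\xi)$ in $L^2(\mu)$ by dominated
convergence. The martingale $\bar u(\xi_n)$ has the same $L^2$-limit, and
$R_n\to0$ follows.

\smallskip
\emph{Step 2. The kernel.}
Let $x\ne o$ and $k(y)=\nu_y(\partial T_x)$. To converge to $\partial T_x$, the
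walk from $o$ has to visit $x^-$ and $x$. By the strong Markov property,
$\mu_x=F(o,x^-)k(x^-)=F(o,x)k(x)$. Thus \eqref{eq:cross}, applied to
$\uno_{\partial T_x}$, reads
$$
\mu_x=a_x\,\mu_x\left(\frac{g(x^-)}{F(o,x)}-\frac{g(x)}{F(o,x^-)}\right).
$$
Divide by $a_x\,g(x)g(x^-)$ and use $\mu_x/a_x=\delta_x$ on the left. We get
$$
c_x:=\frac1{g(x)}-\frac1{g(x^-)}=\mu_x\bigl(\Theta(x)-\Theta(x^-)\bigr).
$$
With $c_o=1/g(o)=\Theta(o)$, summation along geodesics gives
\begin{equation}\label{eq:kernel}
\Theta(\xi\wedge\eta)=\sum_{x:\ \xi,\eta\in\partial T_x}\frac{c_x}{\mu_x}
\qquad\text{and}\qquad \frac1{g(y)}=\sum_{x\le y}c_x\,.
\end{equation}

\emph{Step 3. Conclusion.}
By \eqref{eq:parseval}, applied to $u-\bar u(x)$ on the branch $T_x$ with the
measure $\mu/\mu_x$,
\begin{align*}
\frac1{2\mu_x}\iint_{\partial T_x\times\partial T_x}
\bigl(u(\xi)-u(\eta)\bigr)^2\,d\mu(\xi)\,d\mu(\eta)
&=\int_{\partial T_x}\bigl(u-\bar u(x)\bigr)^2\,d\mu\\
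&=\sum_{y\ge x}V_u(y).
\end{align*}
Multiply by $c_x>0$ and sum over $x$. By \eqref{eq:kernel}, the first
expression becomes the right hand side of the formula in Theorem \ref{thm:DN},
and the last becomes $\sum_yV_u(y)/g(y)$. By Step 1, this is $\Dir_{\HD}(u)$.
\end{proof}

\end{document}
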